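\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\dn}[1]{[\![#1]\!]}
\newcommand{\Tm}{T_{\max}}

\begin{document}

\title[Incompleteness of curvature weighted Sobolev metrics]{Geodesic incompleteness of curvature weighted Sobolev metrics of subcritical order}
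\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider reparametrization invariant Sobolev metrics of order $2\le k<m/2+1$, with curvature dependent weights, on immersions of an $m$-dimensional manifold into Euclidean space.
The known examples of incompleteness are round spheres that shrink to a point, and suitable weights remove them.
Bauer, Maor and Wirth asked whether these metrics are nevertheless incomplete for arbitrary weights.
We show that on immersed spheres of large codimension they are, whatever smooth weights are placed on the terms of order less than $k$.
The geodesics we construct break down in finite time while their curvature stays bounded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
Reparametrization invariant Sobolev metrics on the space $\Imm(M,\RR^d)$ of immersions of a closed $m$-manifold are a basic tool of shape analysis \cite{overview}.
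They generalize right-invariant metrics on diffeomorphism groups, and in both settings the order $k=m/2+1$ is expected to separate global existence of geodesics from breakdown.
Above this order, completeness is known for closed curves \cite{BMM,Bruveris,BHeM}.
Bauer, Maor and Wirth \cite{BMW} proved it for surfaces, after multiplying the intermediate terms of the metric by powers of the mean curvature.
They conjectured that weights of this kind give complete metrics for all $m$ and all $k>m/2+1$.

Below the critical order, incompleteness of unweighted metrics follows from one example: concentric round spheres form a geodesic, which reaches radius zero in finite time \cite{BHM11,BHeM}.
Weights destroy this example.
If the metric contains the term $\int|H|^{2l}|\nabla h|^2\vol$, the unit normal of the sphere of radius $\rho$ has squared norm at least $c\rho^{m-2-2l}$, and for $2l\ge m$ the point is infinitely far away.
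It is posed as an open question in \cite[Section~1.2]{BMW} whether geodesic incompleteness for $k<m/2+1$ holds for arbitrary weights.

On diffeomorphism groups the geodesic equation is the EPDiff equation.
Breakdown of its radial solutions on $\RR^m$ was proved by Li, Yu and Zhai \cite{LYZ} for $k=1$, and by Bauer, Preston and Valletta for $k=2$ \cite{BPV24} and for $(-\Delta)^k$ with any subcritical integer $k$ \cite{BPV25}; see \cite{BHPV} for real orders.
These results do not carry over to $\Imm(M,\RR^d)$, where a path of reparametrizations is in general not a geodesic.
A tangential motion exerts a force on the curved part of the immersion, and this force bends the region that is being compressed.
Compressing a graph by a factor $\rho$ multiplies its curvature by $\rho^{-2}$, and curvature is what the weights penalize.
One could therefore hope that strong weights stop the compression.
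We show that in general they do not.

\subsection{Main Result}
For an immersion $f$ let $\nabla$, $\vol$, $A$ and $H$ be the induced covariant derivative, volume density, second fundamental form and mean curvature vector.
We study the metrics
\begin{equation}\label{eq:metric}
G_f(h,h)=\sum_{j=0}^k\int_M w_j\big(|H|^2,|A|^2\big)\,|\nabla^jh|^2\vol,
\end{equation}
where $w_j\in C^\infty([0,\infty)^2,[0,\infty))$ and $w_0,w_k>0$.
The weights $w_0,\dots,w_{k-1}$ are otherwise arbitrary.
For the leading weight we assume
\begin{equation}\label{eq:top}
dw_k(0,0)=0,
\end{equation}
and we put $\kappa=|dw_{k-1}(0,0)|/w_k(0,0)$.
Condition \eqref{eq:top} holds if the leading term is unweighted.
The metric of \cite{BMW},
\[
\int_M|h|^2+|H|^4\big(|\nabla h|^2+|\nabla^2h|^2\big)+|\nabla^kh|^2\,\vol,
\]
satisfies \eqref{eq:top} with $\kappa=0$, and so do its variants with higher even powers of $|H|$ or $|A|$ on any of the terms.

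\begin{thm*}[Main Theorem]
Let $2\le k<m/2+1$ and let $G$ be a metric of the form \eqref{eq:metric} satisfying \eqref{eq:top}.
There is $d_0=d_0(m,k,\kappa)$ such that $(\Imm(S^m,\RR^d),G)$ is geodesically incomplete for all $d\ge d_0$.

More precisely, there are a smooth immersion $f_0$ and $T_0<\infty$ with the following property.
For every $\delta>0$ there is a smooth $h_0$, with $G_{f_0}(h_0,h_0)\le\delta$, such that the maximal geodesic $f_t$, $t\in[0,\Tm)$, with initial data $(f_0,h_0)$ satisfies:
\begin{enumerate}
\item $\Tm\le T_0$;
\item for every $t<\Tm$, a reparametrization of $f_t$ is $\delta$-close to $f_0$ in $C^{k+1}$.
\end{enumerate}
\end{thm*}

Thus no choice of intermediate weights makes a metric of order $2\le k<m/2+1$ geodesically complete for all $M$ and $d$.

\subsection{Further contributions and scope of the article}
\begin{itemize}
\item \textbf{Breakdown with bounded curvature:}
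By item (2), the curvature stays bounded up to the time of breakdown.
The growth of the weights at infinity, which decides whether spheres can shrink to a point, plays no role.

\item \textbf{Sobolev immersions:}
The geodesic has the same lifespan in the space of $H^l$-immersions for all large $l$ (Appendix~\ref{app:lwp}), so these spaces are incomplete as well.

\item \textbf{What remains open:}
The theorem concerns spheres in large codimension, integer orders $k\ge2$, and leading weights satisfying \eqref{eq:top}.
We do not answer the question of \cite{BMW} for general $M$, for hypersurfaces, or for a leading weight such as $1+|H|^2$; see Section~\ref{sec:open}.
\end{itemize}

\subsection{Main ideas in the proof and structure of the article}
We start from an $O(m)$-equivariant sphere that is flat near its poles, and give it a radial, inward pointing momentum supported very close to them (Section~\ref{sec:metrics}).

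\paragraph{\textbf{Collapse of a flat cap}}
If the cap stayed flat, its motion would be close to a radial solution of the EPDiff equation.
The use of radial data with momentum of one sign, of Lagrangian variables, and of the positivity of the radial Green's function is taken from \cite{BPV24,BPV25}.
Those papers conclude by comparison with a Liouville equation.
We use an energy argument instead, which tolerates errors and is quantitative.
Conservation of energy shows that a particle starting at radius $\sigma$ never gets closer to the pole than a fixed power of $\sigma$.
It also shows that a suitable particle moves inwards at a definite exponential rate.
These two facts can coexist only for a finite time.

\paragraph{\textbf{Keeping the cap flat}}
We let the sphere bend only into a space of spherical harmonics of large degree $N$.
Symmetry then forces the normal displacement to vanish to order $N$ at the pole, an effect familiar from equivariant wave maps \cite{RS}.
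The compression amplifies this displacement, but by the energy bound only by a power of $1/\sigma$.
The main point is that this power does not depend on $N$.
The estimates needed for this are proved in Section~\ref{sec:estimates}, and the two parts of the argument are combined in Section~\ref{sec:proof}.

\section{Weighted Sobolev metrics and symmetric immersions}\label{sec:metrics}
Throughout, $2\le k<m/2+1$, so that $m\ge3$, and
\[
\alpha=m+2-2k\ge1 .
\]
We normalize $w_k(0,0)=1$.
The letters $C,c$ denote positive constants that depend only on $m$, $k$ and $\kappa$.
In particular, they do not depend on the degree $N$ introduced below.
The constants $C_G,c_G$ may also depend on the weights, on $N$ and on $f_0$.

\subsection{The geodesic equation}
Define $\RR^d$-valued densities $L_fh$ and $\Phi_f(h)$ by
\[
\int_M L_fh\cdot\psi=G_f(h,\psi),\qquad
\int_M\Phi_f(h)\cdot\psi=\frac12\frac{d}{ds}\Big|_{s=0}G_{f+s\psi}(h,h).
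\]
The inertia operator $L_f$ is a scalar elliptic operator of order $2k$, applied to each component of $h$.
As $k\ge2$, the integrand of \eqref{eq:metric} depends only on the $k$-jets of $f$ and $h$.
Hence $L_fh$ and $\Phi_f(h)$ are smooth functions of their $2k$-jets, linear and quadratic in $h$ respectively.
The geodesic equation is
\begin{equation}\label{eq:geodesic}
\pl_tf=h,\qquad p=L_fh,\qquad \pl_tp=\Phi_f(h).
\end{equation}

\begin{prop}\label{prop:lwp}
For smooth initial data, \eqref{eq:geodesic} has a unique maximal smooth solution.
The energy $E=G_f(h,h)$ is constant in time, and so is $\int_Mp\cdot df(X)$ for every vector field $X$ on $M$.
If the data are invariant under a diffeomorphism of $M$ combined with a linear isometry of $\RR^d$, then so is the solution.
\end{prop}

The proof is standard and is given in Appendix~\ref{app:lwp}.

\subsection{Symmetric immersions and the initial data}
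Let $V$ be the space of spherical harmonics of degree $N\ge4$ on $S^{m-1}$.
The evaluation functionals give an $O(m)$-equivariant map $Y_N:S^{m-1}\to V$, which we normalize by $|Y_N|=1$.
We also put $Y_1(\omega)=\omega$, and extend both maps to $\RR^m\setminus\{0\}$ homogeneously of degree zero.
We write $\pl^j$ for the $j$-th derivative on $\RR^m$.
For $n\in\{1,N\}$ the map $|x|^nY_n$ is harmonic, so $|\pl^j(|x|^nY_n)|^2=2^{-j}\Delta^j|x|^{2n}$, and therefore
\begin{equation}\label{eq:Y}
|\pl^jY_n|\le Cn^j|x|^{-j},\qquad j\le k+1 .
\end{equation}
The representation $V$ does not occur in $(\RR^m)^{\otimes l}$ for $l<N$.
By Taylor expansion, every smooth equivariant map $\Psi$ from a ball in $\RR^m$ to $V\otimes(\RR^m)^{\otimes j}$ thus satisfies
\begin{equation}\label{eq:vanish}
\Psi(x)=O(|x|^{N-j}).
\end{equation}

Let $(\sigma,\omega)\in[0,\pi]\times S^{m-1}$ be polar coordinates on $S^m$.
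The vectors fixed by $O(m-1)$ form a line in $\RR^m$ and a line in $V$.
Hence the equivariant maps $S^m\to\RR^m\oplus V$ have the form
\begin{equation}\label{eq:ansatz}
f(\sigma,\omega)=\big(R(\sigma)\,\omega,\;Z(\sigma)\,Y_N(\omega)\big).
\end{equation}
We fix such a map $f_0$, with smooth profile $(R_0,Z_0)$ satisfying
\begin{gather*}
R_0(\pi-\sigma)=R_0(\sigma),\qquad Z_0(\pi-\sigma)=-Z_0(\sigma),\\
(R_0,Z_0)=(\sigma,0)\text{ on }[0,1],\qquad R_0'>0\text{ on }[0,\pi/2),\qquad Z_0'(\pi/2)\ne0 .
\end{gather*}
It is an immersion, and $f_0(x)=(x,0)$ in the chart $x=\sigma\omega$ on the cap $\sigma\le1$.

Fix a smooth function $0\le\nu_1\le1$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$.
For small $\e>0$ put
\[
\nu(\sigma)=\e^{-2k}\nu_1(\sigma/\e),\qquad \eta=\e^{\alpha/2}.
\]
The initial momentum $p_0$ is $(-\nu(|x|)x,0)\ud x$ on this cap, its mirror image on the opposite cap, and zero elsewhere.
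Let $h_0=L_{f_0}^{-1}p_0$, and let $f$ be the maximal geodesic with data $(f_0,h_0)$.

We take $d_0=m+\dim V$.
For $d>d_0$ the geodesic stays in $\RR^m\oplus V$, by symmetry under the reflection in this subspace, so we may assume $d=d_0$.
By Proposition~\ref{prop:lwp}, the geodesic has the form \eqref{eq:ansatz} and keeps the symmetry $\sigma\mapsto\pi-\sigma$.
It therefore suffices to study it near one pole.

\begin{lem}\label{lem:energy}
$E\le C_G\eta^2$.
\end{lem}
\begin{proof}
We have $-\nu(|x|)x=\pl\phi$, where $\phi$ is supported in $|x|\le\e$ and $|\phi|\le\e^{2-2k}$.
The norm of $G_{f_0}$ is equivalent to the $H^k$-norm, and $H^{k-1}\subset L^{2m/\alpha}$.
So for all $\psi$,
\[
\Big|\int p_0\cdot\psi\Big|\le C_G\,\e^{2-2k}\e^{m-\alpha/2}\|d\psi\|_{L^{2m/\alpha}}\le C_G\,\eta\,G_{f_0}(\psi,\psi)^{1/2}.
\]
Now take $\psi=h_0$.
\end{proof}

\section{Estimates}\label{sec:estimates}
In this section we work on $\RR^m$ and write $R=|x|$ and $D=R\pl_R$.
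For a map $\psi$, and for a tuple $P=(P_0,\dots,P_{k-1})$ in which $P_j$ is a vector valued $j$-tensor field, we use the pointwise norms
\[
[\psi]=\sum_{j=0}^{k+1}R^{j-1}|\pl^j\psi|,\qquad
\dn{P}=\sum_{j=0}^{k-1}R^{2k-1-j}|P_j| .
\]
We say that $P$ \emph{represents} $p$ if $\int p\cdot\psi\ud x=\sum_j\int P_j\cdot\pl^j\psi\ud x$ for all test functions supported away from the origin.
We write $p\preceq W$ if $p$ is represented by some $P$ with $\dn P\le W$.
If $\theta$ is a scalar or matrix valued function with $R^j|\pl^j\theta|\le\Theta$ for $j\le k-1$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
p\preceq W\quad\Longrightarrow\quad\theta p\preceq C\,\Theta W .
\end{equation}

\subsection{The flat inertia operator}
Let $n\in\{1,N\}$.
Since $\Delta(R^aY_n)=(a-n)(a+n+m-2)R^{a-2}Y_n$, we have
\begin{equation}\label{eq:factor}
\begin{split}
(-\Delta)^k\big(R\zeta(R)Y_n\big)&=R^{1-2k}\big(\calP_n(D)\zeta\big)Y_n,\\
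\calP_n(D)&=\prod_{i=0}^{k-1}(n-1+2i-D)(D+n+m-1-2i).
\end{split}
\end{equation}
By \eqref{eq:Y}, for $j\le k+1$,
\begin{equation}\label{eq:expand}
\pl^j(R\zeta Y_n)=R^{1-j}\sum_{i\le j}(D^i\zeta)\,\Theta_{ij}(\omega),\qquad|\Theta_{ij}|\le Cn^{j-i}.
\end{equation}

\begin{lem}\label{lem:reduce}
If $W$ is radial and $R^{1-2k}\varpi(R)Y_n\preceq W$, then $\varpi=\sum_{i=0}^{k-1}D^iQ_i$ as distributions on $(0,\infty)$, with $|Q_i|\le Cn^{k-1-i}W$.
\end{lem}
\begin{proof}
Testing with $R\xi(R)Y_n$ and using \eqref{eq:expand} gives
\[
\int\varpi\,\xi\,R^\alpha\frac{\ud R}R=\sum_{i=0}^{k-1}\int\tilde Q_i\,D^i\xi\,R^\alpha\frac{\ud R}R,\qquad|\tilde Q_i|\le Cn^{k-1-i}W .
\]
Thus $\varpi=\sum_i(-D-\alpha)^i\tilde Q_i$, and we expand the powers.
\end{proof}

The first estimate will be applied to the tangential velocity.

\begin{lem}[Radial fields]\label{lem:radial}
Let $\mm=-\varrho(R)x$ be smooth and compactly supported, with $\varrho\ge0$, and put
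\[
\mathrm d\mu=\varrho R^{m+1}\ud R,\qquad I(R)=\int\max(R,R')^{-\alpha}\ud\mu(R').
\]
Let $\Lambda(R)>0$ be bounded and nonincreasing, with $R^\alpha\Lambda$ nondecreasing.
Suppose that $\psi=-\lambda(R)x$ is smooth and compactly supported, and that
\[
(-\Delta)^k\psi-\mm\preceq aR^2\Lambda\,\mathbf 1_{R\le\rho}
\]
for constants $a,\rho>0$.
Then $\lambda=\lambda_*+\lambda_e$, where for $R\le\rho$
\begin{gather*}
\lambda_*\ge cI,\qquad D\lambda_*\le0,\qquad\sum_{j=0}^{k+1}|D^j\lambda_*|\le CI,\\
|\lambda_e|\le Ca\rho^2\Lambda,\qquad\sum_{j=1}^{k+1}|D^j\lambda_e|\le Ca\rho R\Lambda .
\end{gather*}
\end{lem}
\begin{proof}
In the variable $s=\log R$, a fundamental solution $\calK$ of $\calP_1(D)$ is the convolution of the $2k$ functions
\[
e^{2is}\mathbf 1_{s<0},\qquad e^{-(m-2i)s}\mathbf 1_{s>0},\qquad i=0,\dots,k-1 .
\]
It is positive and continuous.
Moreover $\calK'\le0$, because $-\calK'$ is the convolution of all the factors other than $\mathbf 1_{s<0}$.
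On each half line $\calK$ is a linear combination of the corresponding exponentials, and the smallest of the numbers $m-2i$ is $\alpha$.
The limits of $\calK(s)$ at $-\infty$ and of $e^{\alpha s}\calK(s)$ at $+\infty$ are positive.
Hence
\[
c\le\frac{\calK(s)}{\min(1,e^{-\alpha s})}\le C,\qquad|\calK^{(j)}(s)|\le C\min(e^{2s},e^{-\alpha s})\quad(1\le j\le2k),
\]
except that $\calK^{(2k)}$ also contains a Dirac mass at $0$.

By \eqref{eq:factor} and Lemma~\ref{lem:reduce}, we have $\calP_1(D)\lambda=\varrho R^{2k}+\sum_{i<k}D^iQ_i$ with $|Q_i|\le CaR^2\Lambda\mathbf 1_{R\le\rho}$.
Put
\[
\lambda_*=\int\calK\Big(\log\frac R{R'}\Big)R'^{-\alpha}\ud\mu(R'),\qquad\lambda_e=\sum_{i<k}\calK^{(i)}*Q_i .
\]
Then $\lambda-\lambda_*-\lambda_e$ is a linear combination of the powers $R^{2i}$ and $R^{2i-m}$.
It is bounded at $0$ and tends to zero at infinity, so it vanishes.
The bounds on $\lambda_*$ follow from those on $\calK$, since $k+1\le2k-1$.
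For $j\le k+1$,
\[
|D^j\lambda_e|\le Ca\Big(R^2\Lambda+\int_0^R\Big(\frac{R'}R\Big)^\alpha\Lambda(R')R'\ud R'+\int_R^\rho\Big(\frac R{R'}\Big)^{e_j}\Lambda(R')R'\ud R'\Big),
\]
where $e_0=0$ and $e_j=2$ for $j\ge1$.
By the two monotonicity assumptions, the first integral is at most $R^2\Lambda(R)$.
The second is at most $\rho^2\Lambda(R)$ if $j=0$, and at most $R^2\log(\rho/R)\Lambda(R)\le\rho R\Lambda(R)$ if $j\ge1$.
\end{proof}

The second estimate will be applied to the normal velocity.
Its constant is independent of $N$, while the admissible weights become steeper as $N$ grows.

\begin{lem}[Fields of degree $N$]\label{lem:high}
Let $W(R)>0$ be locally Lipschitz on $(0,\infty)$, with $|D\log W|\le N/2$.
If $\psi=R\zeta(R)Y_N$ is smooth and compactly supported and $(-\Delta)^k\psi\preceq W$, then $[\psi]\le CW$.
\end{lem}
\begin{proof}
Each factor of $\calP_N(D)$ has the form $a\mp D$ with $a\ge N-1$.
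These factors have the inverses
\[
Q\mapsto\int_R^\infty\Big(\frac R{R'}\Big)^aQ(R')\frac{\ud R'}{R'},\qquad Q\mapsto\int_0^R\Big(\frac{R'}R\Big)^aQ(R')\frac{\ud R'}{R'} .
\]
With respect to the norm $\sup|Q|/W$, the inverses have norm at most $(a-N/2)^{-1}\le4/N$.
Their compositions with $D$ have norm at most $1+a/(a-N/2)\le4$.

Let $Q_i$ be given by Lemma~\ref{lem:reduce}.
Then $\zeta=\sum_iD^i\calP_N(D)^{-1}Q_i$.
Indeed, the difference of the two sides is $O(R^{N/2}+R^{-N/2})$, and it is a linear combination of powers $R^{\pm a}$ with $a\ge N-1$.
For $j\le k+1$ we have $i+j\le2k$, and so
\[
|D^j\zeta|\le C\sum_iN^{i+j-2k}N^{k-1-i}W\le CN^{j-k-1}W .
\]
The claim now follows from \eqref{eq:expand}.
\end{proof}

\subsection{The metric on almost flat graphs}
Let $\bar f(x)=(x,z(x))$ be the graph of a smooth $V$-valued function on a ball of radius at most $1$ about the origin.
We identify densities with functions by means of $\mathrm dx$.

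\begin{lem}\label{lem:graph}
The $V$-component of $\Phi_{\bar f}(h)$ is represented by a tuple $F$ whose entries are smooth equivariant functions of the $(k+1)$-jets of $z$ and $h$, quadratic in $h$.
If $[z]\le R^{2k+1}$, then
\begin{equation}\label{eq:graph}
L_{\bar f}h-(-\Delta)^kh\preceq C_GR^2[h],\qquad\dn F\le(C+C_GR^2)\,[z]\,[h]^2 .
\end{equation}
\end{lem}
\begin{proof}
The induced metric is $g_{ab}=\delta_{ab}+\pl_az\cdot\pl_bz$, with Christoffel symbols $g^{lc}\,\pl_cz\cdot\pl_a\pl_bz$.
Therefore
\[
G_{\bar f}(h,\psi)=\sum_{i,j\le k}\int B_{ij}(\pl^ih,\pl^j\psi)\ud x,
\]
where the $B_{ij}$ are smooth functions of $\pl z,\dots,\pl^kz$ that are even in $z$.
For $z=0$ the integrand is $\sum_jw_j(0,0)\,\pl^jh\cdot\pl^j\psi$.
In all the representations below, a term that contains $\pl^k\psi$ is integrated by parts once.
We also use that derivatives of order at most $k+1$ of $z$ and $h$ are bounded by $R^{-k}[z]\le R^{k+1}$ and $R^{-k}[h]$.

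The constant coefficient terms with $j<k$ contribute at most $C_GR^{2k-2j}[h]$ to the first bound in \eqref{eq:graph}.
The rest of $B_{ij}$, together with its first derivative, is $O(R^{2k+2})$.
This proves the first bound.

For the second we expand the integrand of $G_{\bar f}(h,h)$ in $z$.
Note that $|A|^2=|\pl^2z|^2$ and $|H|^2=|\Delta z|^2$ up to quartic terms.
The quadratic part of the integrand is thus a sum of contractions
\[
\pl^az*\pl^{a'}z*\pl^ih*\pl^jh,\qquad1\le a,a'\le k,\quad i,j\le k .
\]
The $l$-th summand of \eqref{eq:metric} produces two kinds of them.
Those proportional to $w_l(0,0)$ have total order $a+a'+i+j=2l+2$, and those proportional to $dw_l(0,0)$ have total order $2l+4$.
By \eqref{eq:top} the total order is at most $2k+2$.
The terms of total order $2k+2$ come from $w_k(0,0)=1$ and from $dw_{k-1}(0,0)$, so their coefficients are bounded by $C$.

We obtain $F$ by differentiating with respect to $z$ in a direction $\psi$.
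A contraction of total order $o$ contributes a multiple of $R^{2k+2-o}[z][h]^2$ to $\dn F$.
The dimension of $V$ does not enter here, because $V$-valued factors are only paired by the inner product.
The remainder of the expansion is quartic in $z$ and contributes at most
\[
C_GR^k\big(R^{-k}[z]\big)^3\big(R^{-k}[h]\big)^2\le C_GR^2[z][h]^2 .\qedhere
\]
\end{proof}

\section{Geodesic incompleteness}\label{sec:proof}
The parameters are chosen in the following order.
Lemmas~\ref{lem:tangential} and~\ref{lem:normal} below provide constants $c_1$ and $C_2$ that depend only on $m,k,\kappa$.
We put
\begin{equation}\label{eq:parameters}
\beta=\frac{2(m+2)}\alpha,\qquad K=\frac{4C_2}{c_1},\qquad\gamma=K(\beta-1)+(2k+1)\beta,
\end{equation}
and we let $N$ be the least integer with $N\ge4\gamma+2K$.
Next comes a time $T$, to be fixed in Section~\ref{sec:conclusion}.
Then we choose a small radius $r\le1/8$, and finally a small $\e<r$.
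The constants $C_G,c_G$ do not depend on $T$, $r$ or $\e$.
The constants $C_*,c_*$ may depend on everything except $\e$.
We only consider times $t<T_*=\min(T,\Tm)$.

\subsection{Estimates away from the poles}
\begin{lem}\label{lem:outer}
On the region $r\le\sigma\le\pi-r$ we have, for all $t<T_*$,
\[
\|f-f_0\|_{C^{2k}}+\|h\|_{C^{2k}}\le C_*\eta .
\]
\end{lem}
\begin{proof}
All norms are taken on this region.
Suppose that up to some time $\|p\|_{C^0}\le\eta$, and that $f$ lies in a fixed small $C^{2k}$-neighborhood of $f_0$.
By symmetry, $L_fh=p$ is a pair of linear ordinary differential equations of order $2k$ in $\sigma$.
Their coefficients are bounded, and the leading ones are bounded away from zero.
Solving for the highest derivative and interpolating on the interval gives
\[
\|h\|_{C^{2k}}\le C_*\big(\|p\|_{C^0}+\|h\|_{L^2}\big)\le C_*\eta,
\]
where we used $w_0>0$ and Lemma~\ref{lem:energy}.
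Since $p_0$ vanishes on the region, \eqref{eq:geodesic} yields $\|p\|_{C^0}\le C_*\eta^2$ and $\|f-f_0\|_{C^{2k}}\le C_*\eta$.
For small $\e$ this improves both assumptions, so they hold up to $T_*$.
\end{proof}

\subsection{Reduction to estimates on the cap}
Let $t_1<T_*$, and suppose that $R_\sigma>0$ for $0\le\sigma\le4r$ and $t\le t_1$.
The cap $\sigma\le4r$ is then a graph $(x,z(x,t))$ over $x=R(\sigma,t)\omega$.
We regard all quantities as functions of either $\sigma$ or $x$, and a dot denotes the time derivative at fixed $(\sigma,\omega)$.
Write $h=(u,v)$ and $p=(p^1,p^2)$ according to $\RR^m\oplus V$, and put
\[
u=-\lambda x,\qquad y=\log\frac\sigma R,\qquad q=\frac{\sigma R_\sigma}R .
\]
Then
\begin{equation}\label{eq:kinematics}
\dot y=\lambda,\qquad\dot q=-q\,D\lambda,\qquad\dot z=v,
\end{equation}
and initially $y=0$, $q=1$, $z=0$.

The \emph{tangential momentum} $\mm=p^1+(\pl z)^Tp^2$ is determined by the conservation law of Proposition~\ref{prop:lwp}.
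The vector field $\phi(R)x$ equals $\phi(R)(\sigma/q)\pl_\sigma$, so
\begin{equation}\label{eq:mu}
\int\mm\cdot\phi(R)x\ud x=-|S^{m-1}|\int\phi(R)\ud\mu,\qquad\mathrm d\mu=\frac{\nu\sigma^{m+1}}q\ud\sigma .
\end{equation}
Thus $\mm$ is as in Lemma~\ref{lem:radial}.

The \emph{normal momentum} $p^2$ vanishes initially.
If a test function $\psi$ satisfies $\dot\psi=0$, then $\frac d{dt}\int p^2\cdot\psi=\sum_j\int F_j\cdot\pl^j\psi$, with $F$ from Lemma~\ref{lem:graph}.
Moreover, $(\pl^l\psi)^{\textstyle\cdot}$ is a sum of contractions $\pl^{l+1-j}u*\pl^j\psi$ with $j\le l$.
Consequently $p^2$ is represented by the solution $P$ of a linear system of ordinary differential equations,
\begin{equation}\label{eq:P}
\dot P_j=-(\dv u)P_j+\sum_{l=j}^{k-1}\pl^{l+1-j}u*P_l+F_j,\qquad P(0)=0 .
\end{equation}
This solution is smooth and equivariant.
From \eqref{eq:P}, and from the derivatives of $\dot z=v$, we obtain
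\begin{equation}\label{eq:transport}
\frac d{dt}[z]\le C[u][z]+[v],\qquad\frac d{dt}\dn P\le C[u]\dn P+\dn F
\end{equation}
at fixed $\sigma>0$ and for almost every $t$.

We introduce the weight
\[
W=\eta^{1/2}\sigma^\gamma e^{K(y+2t)}.
\]
Until Section~\ref{sec:conclusion} we assume that for $0<\sigma\le4r$ and $0\le s\le t\le t_1$,
\begin{equation}\label{eq:B}\tag{B}
q(\sigma,t)\ge\tfrac12q(\sigma,s),\qquad[z]\le R^{2k+1},\qquad\dn P\le\min(1,W).
\end{equation}
On the \emph{collar} $r\le\sigma\le4r$, Lemma~\ref{lem:outer} shows that $R-\sigma$, $z$, $u$, $v$ are $O(\eta)$ in $C^{2k}$.
Hence $q-1$, $y$ and $P$ are $O(\eta)$ there, while $W\ge c_*\eta^{1/2}$.
In particular, for small $\e$ the annulus $2r\le R\le3r$ lies in the collar.
We fix a cutoff $\chi=\chi_1(R/r)$ that equals $1$ for $R\le2r$ and $0$ for $R\ge3r$.

Finally, let $\hat q(\sigma,t)=\max_{s\le t}q(\sigma,s)$, so that $q\le\hat q\le2q$ and $\hat q\ge1$.
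The rate of compression will be measured by
\[
\Lambda(R,t)=1+\int\max\big(R,R(\sigma',t)\big)^{-\alpha}\,\frac{\nu(\sigma')\sigma'^{\,m+1}}{\hat q(\sigma',t)}\ud\sigma' .
\]
At each time, $\Lambda$ satisfies the assumptions of Lemma~\ref{lem:radial}, and $\Lambda-1\le I\le2(\Lambda-1)$.

\subsection{The tangential velocity}
\begin{lem}\label{lem:tangential}
There is $c_1=c_1(m,k)\in(0,1]$ such that for $0<\sigma\le r$,
\begin{equation}\label{eq:tangential}
[u]\le C\Lambda,\qquad\lambda\ge c_1(\Lambda-1)-C_Gr^2,\qquad\dot\Lambda\le C\Lambda^2 .
\end{equation}
Moreover, $\lambda+2\ge c_1\Lambda$, $R\le e\sigma$, and $q(\sigma,t)\ge\frac34q(\sigma,s)$ for $s\le t$.
\end{lem}
\begin{proof}
Since $L_{\bar f}u=\mm-(\pl z)^Tp^2$ and $\chi\mm=\mm$,
\[
(-\Delta)^k(\chi u)-\mm=-\chi(\pl z)^Tp^2-\chi\big(L_{\bar f}-(-\Delta)^k\big)u+\big[(-\Delta)^k,\chi\big]u .
\]
The last term is supported in the collar and is $O(\eta)$.
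Put $a=\sup_{R\le3r}[\chi u]/\Lambda<\infty$; then $[u]\le(a+1)\Lambda$ for $R\le3r$.
By \eqref{eq:leibniz}, \eqref{eq:graph} and \eqref{eq:B},
\[
(-\Delta)^k(\chi u)-\mm\preceq C_G(a+1)R^2\Lambda\,\mathbf 1_{R\le3r}.
\]
Lemma~\ref{lem:radial} gives $a\le C+C_Gr^2(a+1)$, and so $a\le C$ for small $r$.
The same lemma then gives, for $\sigma\le r$,
\[
\lambda\ge c(\Lambda-1)-C_Gr^2\Lambda,\qquad D\lambda\le C_GrR\Lambda .
\]
This proves the first two bounds in \eqref{eq:tangential}.

For the third, note that $\hat q$ is nondecreasing in time.
With $\sigma''=\max(\sigma,\sigma')$, the logarithmic time derivative of $R(\sigma'')^{-\alpha}$ is $\alpha\lambda(\sigma'')\le C\Lambda(\sigma'')\le C\Lambda(\sigma)$.
Hence $\dot\Lambda\le C\Lambda^2$.

If $C_Gr^2\le\min(1,1/T)$, then $\lambda+2\ge c_1\Lambda$, and $y\ge-1$, that is, $R\le e\sigma$.
Finally, $\dot R=-\lambda R$ and $R\le2r$, so \eqref{eq:kinematics} gives
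\[
\log\frac{q(\sigma,t)}{q(\sigma,s)}\ge-C_Gr\int_s^tR\,(\lambda+2)\ud t'\ge-C_Gr^2(1+T).
\]
For small $r$ the right-hand side is at least $\log\frac34$.
\end{proof}

\subsection{Estimates on the radius}
The next lemma is where the assumption $\alpha>0$ and the conservation of energy produce the breakdown.

\begin{lem}\label{lem:radius}
The following hold for $t\le t_1$:
\begin{enumerate}
\item $R(\sigma,t)\ge c_G\,\e\,(\sigma/\e)^\beta$ for $\sigma\le\e/2$;
\item $\lambda(\e/2,t)\ge c_G$;
\item $R\ge c_*\sigma^\beta$ and $W\le C_*\eta^{1/2}R^{2k+1}$ for $\sigma\le4r$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho\le2r$ and $X=\phi(R/\rho)x$, where $\phi\ge0$ is a fixed function that equals $1$ on $[0,1]$ and is supported in $[0,3/2]$.
By \eqref{eq:B}, the $j$-th derivative of $d\bar f(X)=(X,\pl z\,X)$ is bounded by $C\rho^{1-j}$ for $j\le k$.
Its squared $G$-norm is therefore at most $C_G\rho^\alpha$.
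Now $\int\mm\cdot X=G_{\bar f}(h,d\bar f(X))$, so \eqref{eq:mu} and Lemma~\ref{lem:energy} give
\begin{equation}\label{eq:mass}
\mu(\{R\le\rho\})\le C_G\,\eta\,\rho^{\alpha/2}.
\end{equation}
The product of $\mathrm d\mu/\mathrm d\sigma$ and $\mathrm d\log R/\mathrm d\sigma=q/\sigma$ is $\nu\sigma^m$, which does not depend on time.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\Big(\int_{\sigma_1}^{\sigma_2}\sqrt{\nu\sigma^m}\ud\sigma\Big)^2\le\mu([\sigma_1,\sigma_2])\,\log\frac{R(\sigma_2)}{R(\sigma_1)} .
\end{equation}

Let $\sigma\le\e/2$, so that $\nu=\e^{-2k}$ on $(0,\sigma]$.
Divide this interval into the pieces on which the radius lies between $e^{-l-1}R(\sigma)$ and $e^{-l}R(\sigma)$, for $l\ge0$.
Applying \eqref{eq:CS} and \eqref{eq:mass} to each piece, taking square roots and summing, we find
\[
\e^{-k}\sigma^{(m+2)/2}\le C_G\,\eta^{1/2}R(\sigma)^{\alpha/4}.
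\]
Since $\eta=\e^{\alpha/2}$ and $4k/\alpha=\beta-2$, this is (1).

By (1) and Lemma~\ref{lem:tangential}, $c_G\e\le R(\e/4)\le R(\e/2)\le2\e$.
So \eqref{eq:CS} gives $\mu([\e/4,\e/2])\ge c_G\e^\alpha$, and hence $\Lambda-1\ge c_G$ at $\sigma=\e/2$.
For small $r$, (2) follows from \eqref{eq:tangential}.

For $\e/2\le\sigma\le r$ we have
\[
\Lambda\le1+R(\e/2)^{-\alpha}\int\nu\sigma^{m+1}\ud\sigma\le C_G .
\]
Thus $y\le C_GT$ and $R\ge c_*\sigma$ there, and the last bound also holds on the collar.
Together with (1) and $\beta>1$, this gives $R\ge c_*\sigma^\beta$ for all $\sigma\le4r$.
Therefore $e^y\le C_*\sigma^{1-\beta}$, and by \eqref{eq:parameters},
\[
W\le C_*\eta^{1/2}\sigma^{(2k+1)\beta}\le C_*\eta^{1/2}R^{2k+1}.\qedhere
\]
\end{proof}

\subsection{The normal displacement}
\begin{lem}\label{lem:normal}
For $0<\sigma\le4r$ we have $[z]\le W$ and $\dn P\le W/2$.
\end{lem}
\begin{proof}
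On the collar both bounds hold for small $\e$, as does $[v]\le W$.
It remains to treat $\sigma\le r$.

\textbf{Step I: The normal velocity.}
At a fixed time, $D\log W=(\gamma+K)/q-K$.
Since $q\ge1/2$, we have $|D\log W|\le2\gamma+K\le N/2$.
We continue $W$ by a constant for $R\ge3r$.
The number $a=\sup[\chi v]/W$ is finite, by \eqref{eq:vanish} and because $\gamma<N-1$.
We have
\[
(-\Delta)^k(\chi v)=\chi p^2-\chi\big(L_{\bar f}-(-\Delta)^k\big)v+\big[(-\Delta)^k,\chi\big]v .
\]
The last term is supported in the collar and is $O(\eta)$.
By \eqref{eq:leibniz}, \eqref{eq:graph} and \eqref{eq:B},
\[
(-\Delta)^k(\chi v)\preceq\big(C+C_Gr^2(a+1)\big)W .
\]
Lemma~\ref{lem:high} gives $a\le C+C_Gr^2(a+1)$, so $[v]\le CW$ for $\sigma\le r$, if $r$ is small.
For small $\e$ we have $W\le1$ by Lemma~\ref{lem:radius}, and thus $[h]\le C\Lambda$.

\textbf{Step II: Comparison along particle paths.}
We insert these bounds in \eqref{eq:transport} and use \eqref{eq:graph} and \eqref{eq:tangential}.
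For small $r$ we obtain a constant $C_2=C_2(m,k,\kappa)$, independent of $K$, $\gamma$ and $N$, such that
\[
\frac d{dt}[z]\le C_2\Lambda[z]+C_2W,\qquad
\frac d{dt}\dn P\le C_2\Lambda\dn P+C_2\Lambda^2[z],\qquad
\dot\Lambda\le C_2\Lambda^2 .
\]
On the other hand, by Lemma~\ref{lem:tangential} and the choice of $K$,
\[
\dot W=K(\lambda+2)W\ge4C_2\Lambda W .
\]
Hence $U=W/\Lambda$ satisfies $\dot U\ge3C_2\Lambda U\ge C_2\Lambda U+C_2W$.
As $z=0$ initially, Gronwall's inequality gives $[z]\le W/\Lambda\le W$.
It follows that
\[
\frac d{dt}\dn P\le C_2\Lambda\dn P+C_2\Lambda W,\qquad
\frac d{dt}\frac W2\ge C_2\Lambda\frac W2+C_2\Lambda W .
\]
As $P=0$ initially, we conclude that $\dn P\le W/2$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:conclusion}
Let $J$ be the set of $t_1\in[0,T_*)$ such that $R_\sigma>0$ on $[0,4r]\times[0,t_1]$ and \eqref{eq:B} holds.
It is an interval containing $0$.
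We claim that $J=[0,T_*)$.

Let $t_1\in J$.
For small $\e$, Lemmas~\ref{lem:tangential}--\ref{lem:normal} and the bounds on the collar improve \eqref{eq:B} to
\[
q(\sigma,t)\ge\tfrac34q(\sigma,s),\qquad[z]\le\tfrac12R^{2k+1},\qquad\dn P\le\tfrac12\min(1,W).
\]
By \eqref{eq:vanish}, $[z]=O(R^{N-1})$ and $\dn P=O(R^N)$, locally uniformly in time, and $N-1>\gamma>2k+1$.
So the quotients $[z]/R^{2k+1}$ and $\dn P/\min(1,W)$ extend continuously to $\sigma=0$, as does $q$.
By compactness, $J$ is open in $[0,T_*)$.

For times in $J$ we have $R_\sigma=qR/\sigma\ge c_*\sigma^{\beta-1}$, and this bound passes to a limit time $t_1<T_*$.
At $\sigma=0$ we have $R_\sigma(0,t_1)\ne0$, because $f$ is an immersion and the differential of its $V$-component vanishes at the pole.
Thus the cap is still a graph at time $t_1$, and \eqref{eq:B} holds by continuity.
So $J$ is also closed, which proves the claim.

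We now follow the particles with $\sigma=\e/2$.
By Lemma~\ref{lem:radius} (1) and (2), and since $\dot y=\lambda$,
\[
c_G\,t\le y(\e/2,t)\le C_G\qquad\text{for all }t<T_* .
\]
These two constants do not depend on $T$, $r$ or $\e$.
Put $T_0=C_G/c_G$ and $T=T_0+1$.
Then $T_*\le T_0<T$, which means that $\Tm\le T_0$.
This is item (1).

The energy tends to zero with $\e$, by Lemma~\ref{lem:energy}.
Lemmas~\ref{lem:radius} and~\ref{lem:normal} give $\|z\|_{C^{k+1}}\le C_*\eta^{1/2}$ on the cap.
We reparametrize $f_t$ as a graph for $R\le2r$, leave it unchanged outside the two caps, and interpolate on the collars, where the two parametrizations are $O(\eta)$-close in $C^{2k}$.
By Lemma~\ref{lem:outer}, the result is $C_*\eta^{1/2}$-close to $f_0$ in $C^{k+1}$.
This is item (2).
Finally, $N$, and hence $d_0$, depends only on $m$, $k$ and $\kappa$.
\qed

\subsection{Open questions}\label{sec:open}
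Condition \eqref{eq:top} was used only in Lemma~\ref{lem:graph}.
Without it, the bound for $\dn F$ acquires a term $R^{-2}[z][h]^2$.
This allows the normal displacement to grow exponentially in $1/R$, which no finite order of vanishing can absorb.

\begin{qn}
Is the metric \eqref{eq:metric} with $w_k=1+|H|^2$ geodesically incomplete for $2\le k<m/2+1$?
\end{qn}

The large codimension and the restriction to spheres come from the symmetry that keeps the cap flat.
For a rotationally symmetric hypersurface the normal displacement need only vanish to second order at the pole, and the compression can create large curvature.

\begin{qn}
Does the Main Theorem hold for $d=m+1$, and for every closed manifold $M$?
\end{qn}

\appendix
\section{Proof of Proposition~\ref{prop:lwp}: local well-posedness}\label{app:lwp}
We follow the method of Ebin and Marsden \cite{EM}.
Let $l>2k+m/2+1$ be an integer, and let $\Imm^l$ be the open set of immersions in $H^l(M,\RR^d)$.
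The maps $(f,h)\mapsto L_fh$ and $(f,h)\mapsto\Phi_f(h)$ are given by smooth functions of $2k$-jets.
They are therefore smooth from $\Imm^l\times H^l$ to $H^{l-2k}$.

The coefficients of $L_f$ lie in the algebra $H^{l-2k}$, and its principal symbol is a positive multiple of $|\xi|_g^{2k}$.
By elliptic theory, $L_f:H^l\to H^{l-2k}$ is Fredholm of index zero.
It is injective because $w_0>0$, and hence invertible, with an inverse that depends smoothly on $f$.
Thus \eqref{eq:geodesic} is a smooth ordinary differential equation for $(f,p)\in\Imm^l\times H^{l-2k}$, or equivalently a smooth spray on $T\Imm^l$.
It has unique local solutions.

This spray is equivariant under reparametrizations.
The no-loss-no-gain theorem (\cite[Theorem~12.1]{EM}, and \cite[Lemma~B.1]{BHM20} for immersions) states that for such a spray, and for large $l$, a solution with smooth initial data is smooth for as long as it exists in $H^l$.
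This gives the maximal smooth solution, and shows that its lifespan is the same in all these spaces.

Energy is conserved because $G$ does not depend on time.
The conservation of $\int p\cdot df(X)$ is Noether's theorem for the action of the flow of $X$.
The last assertion follows from uniqueness and from the invariance of $G$.
\qed

\end{document}
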